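\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\flag}{\mathcal{F}}
\newcommand{\ns}{\triangleleft}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\title{Incidence varieties of class two nilpotent groups\\ and normal subgroup growth}
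\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an explicit formula for the local normal zeta functions of a generic class two nilpotent group, whatever the ranks of its abelianisation and derived group. The coefficients count $\F_p$-points on smooth incidence varieties in a product of two flag varieties, and the Pfaffian may be singular or identically zero. A second formula covers every group with a smooth Pfaffian hypersurface and corrects a theorem of Paajanen. Finally, for an arbitrary class two group $G$, we express the degree of normal subgroup growth in terms of Hirsch lengths whenever it exceeds $4h(G/Z(G))$. We show that this expression can fail below that threshold.
\end{abstract}

\section{Introduction}

Let $G$ be a $\T$-group, that is, a finitely generated torsion-free nilpotent group, and let $a_N^\ns(G)$ be the number of its normal subgroups of index $N$. Grunewald, Segal and Smith \cite{GSS} encoded these numbers in the \emph{normal zeta function}
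$$\zeta_G^\ns(s)=\sum_{N\ge1}a_N^\ns(G)N^{-s}=\prod_p\zeta_{G,p}^\ns(s),$$
and proved that each local factor is rational in $p^{-s}$. The abscissa of convergence $\alpha_G^\ns$ is the degree of polynomial growth of $s_N^\ns(G)=\sum_{i\le N}a_i^\ns(G)$.

By work of du Sautoy and Grunewald \cite{dSG}, the local factors are governed by the numbers of $\F_p$-points on finitely many varieties. These come from a resolution of singularities and are hard to identify. In class two, du Sautoy \cite{dS} found an elliptic curve among them. Voll \cite{V05} then computed the local factors when the Pfaffian hypersurface of $G$ is smooth and contains no lines, and in \cite{Vsing} he allowed certain singularities. Paajanen \cite{P08} stated a formula for all smooth Pfaffian hypersurfaces in terms of their Fano varieties. Smoothness is very restrictive, since it forces $h([G,G])\le 6$, where $h$ is the Hirsch length. For larger derived groups, formulae are known for special families, notably the free class two groups \cite{Vfree} and the class treated by Carnevale, Schein and Voll \cite{CSV}. A functional equation holds for all class two groups and almost all primes \cite{V10}.

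In this paper we remove the restriction on the ranks, for generic groups. The varieties that we need record the images of the commutator matrices as well as the matrices themselves. We now define them.

\begin{Def}
Let $G$ be a $\T$-group of class two, and let $G_0\le Z(G)$ be the isolator of $[G,G]$. Put
$$V=\Hom(G/Z(G),\Z)\cong\Z^d,\qquad W=\Hom(G_0,\Z)\cong\Z^{d'},\qquad n=h(G/[G,G]).$$
The \emph{commutator map} $M:W\to\Lambda^2V$ sends $y$ to the form $(g,g')\mapsto y([g,g'])$. We regard $M(y)$ as an antisymmetric $d\times d$ matrix, that is, as a map $V^*\to V$. For even $d$ the \emph{Pfaffian hypersurface} $\fP\subset\PP^{d'-1}$ is given by $\Pf\,M(y)=0$.
\end{Def}

The map $M$ is injective, and the matrices $M(y)$ have no common kernel. Every $M$ with these two properties is the commutator map of a group, for each $n\ge d$. Over a field, $M(y)\in\Lambda^2E$ means that the columns of $M(y)$ lie in the subspace $E$.

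\begin{Def}\label{incidence}
A \emph{staircase} is a sequence $c=((a_1,b_1),\dots,(a_l,b_l))$, $l\ge0$, with
$$0=a_0<a_1<\dots<a_l<a_{l+1}=d',\qquad 0=b_0<b_1<\dots<b_l<b_{l+1}=d.$$
Let $\flag_c$ be the variety of pairs of flags $U_1\subset\dots\subset U_l$ in $W$ and $E_1\subset\dots\subset E_l$ in $V$, with $\dim U_u=a_u$ and $\dim E_u=b_u$. The \emph{incidence variety} $\fZ_c\subset\flag_c$ is the closed subscheme defined by
$$M(U_u)\subset\Lambda^2E_u\qquad(1\le u\le l).$$
For $l=0$ it is a point. Its \emph{expected dimension} is $\delta_c=\dim\flag_c-r_c$, where
$$r_c=\sum_{u=1}^l(a_u-a_{u-1})\Big(\tbinom d2-\tbinom{b_u}2\Big).$$
We call $G$ \emph{transverse} if, over $\Q$, every $\fZ_c$ is empty or smooth of pure dimension $\delta_c$.
\end{Def}

Our method combines Voll's description of lattices by flags and congruences \cite{V05} with Hensel's lemma. Sorting pairs of partitions along lattice paths is a device taken from \cite{CSV} and the earlier work cited there. Lee, Maglione and Voll \cite{LMV} recently obtained formulae of a similar shape, with polynomial point counts, for certain representations of forest quivers.

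Less is known about $\alpha_G^\ns$ in general. Paajanen \cite{P07} gave a lower bound in terms of $d$ and $d'$, and Sulca \cite{Sul} proved that $\alpha_G^\ns\le h(G)-1$ for every non-abelian $\T$-group. We determine $\alpha_G^\ns$ for all transverse groups, and for arbitrary class two groups outside a bounded range.

\subsection{Results}

Write $\zeta_p(s)=(1-p^{-s})^{-1}$ and $\zeta_{\Z^n,p}(s)=\prod_{j=0}^{n-1}\zeta_p(s-j)$. The symbol $\gb kj$ denotes the Gaussian binomial coefficient \emph{evaluated at $p^{-1}$}. For $J=\{j_1<\dots<j_r\}\subset\{1,\dots,k\}$ put $\gb kJ=\gb k{j_r}\gb{j_r}{j_{r-1}}\cdots\gb{j_2}{j_1}$.

\begin{Def}
The \emph{Igusa factor} in $k\ge0$ variables is
$$\I(x_1,\dots,x_k)=\sum_{J\subset\{1,\dots,k\}}\gb kJ\prod_{j\in J}\frac{x_j}{1-x_j}.$$
For $0\le a\le d'$ and $0\le b\le d$ the \emph{numerical data} are
$$\delta(a,b)=a(d'-a)+b(d-b)-a\Big(\tbinom d2-\tbinom b2\Big),\qquad X_{a,b}=p^{\delta(a,b)+an-(a+b)s}.$$
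\end{Def}

The main theorem is as follows.

\begin{theo}\label{main}
If $G$ is transverse, then for almost all primes $p$
$$\zeta_{G,p}^\ns(s)=\prod_{j=d}^{n-1}\zeta_p(s-j)\cdot\sum_c|\fZ_c(\F_p)|\,\Phi_c,$$
where $c$ runs over all staircases and
$$\Phi_c=p^{-\delta_c}\prod_{u=1}^lX_{a_u,b_u}\prod_{u=0}^l
\I(X_{a_u,b_u+1},\dots,X_{a_u,b_{u+1}})\,
\I(X_{a_u+1,b_{u+1}},\dots,X_{a_{u+1},b_{u+1}}).$$
Moreover, for every pair $(d,d')$ that occurs for a class two group, there is a dense Zariski open subset of $\Hom(\Q^{d'},\Lambda^2\Q^d)$ whose integral points are all commutator maps of transverse groups.
\end{theo}

\begin{remark}
Here $d$ may be odd and $d'$ may be as large as $\binom d2$. Free class two groups are transverse, because their non-empty incidence varieties are towers of Grassmann bundles of the expected dimension.
\end{remark}

\begin{cor}\label{abscissa}
If $G$ is transverse, then
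$$\alpha_G^\ns=\max\Big\{n,\ \frac{a(n+d'-a)+1}{d+a}\quad(1\le a\le d')\Big\}.$$
If $k$ of these $d'+1$ numbers attain the maximum, then $s_N^\ns(G)\sim C N^{\alpha_G^\ns}(\log N)^{k-1}$ for some $C>0$.
\end{cor}

So the lower bound of \cite{P07} is generically exact, in all ranks. We also see Voll's functional equation \cite{V10} term by term.

\begin{cor}\label{fe}
Under $p\mapsto p^{-1}$, each summand $\prod_{j=d}^{n-1}\zeta_p(s-j)\,|\fZ_c(\F_p)|\Phi_c$ is multiplied by $(-1)^{n+d'}p^{\binom{n+d'}2-(n+d+d')s}$.
\end{cor}

A group with smooth Pfaffian hypersurface need not be transverse. Our second theorem treats all such groups. Let $\D=\Q_p/\Z_p$. Call a finite subgroup $C\le W\otimes\D$ \emph{degenerate} if $M(C)v=0$ for some primitive $v\in V^*\otimes\Z_p$. Let $\nu(e,f)$ be the number of degenerate subgroups isomorphic to $(\Z/p^{e+f})^2\times\Z/p^f$. Put
$$X_i=X_{i,d},\qquad T_1=p^{n-(d-1)s},\qquad T_i=p^{in-(d+i-1)s}\ \ (i=2,3),$$
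$$Y=p^{d'-2}T_1,\qquad K_i=1+\gb i1\frac Y{1-Y},$$
$$P_2=\sum_{e\ge1}\nu(e,0)T_2^e,\qquad P_3=\sum_{f\ge1}\nu(0,f)T_3^f,\qquad P_{23}=\sum_{e,f\ge1}\nu(e,f)T_2^eT_3^f.$$

\begin{theo}\label{smooth}
Let $d\ge4$ be even and $d'\ge2$. Suppose that $\Pf\,M(y)$ and its partial derivatives have no common zero in $\PP^{d'-1}(\overline\Q)$. Then for almost all $p$
\begin{align*}
\frac{\zeta_{G,p}^\ns(s)}{\zeta_{\Z^n,p}(s)}={}&\I(X_1,\dots,X_{d'})+|\fP(\F_p)|\frac{(1-p^{-2s})T_1}{(1-X_1)(1-Y)}\I(X_2,\dots,X_{d'})\\
&+\frac{1-p^{-s}}{1-X_2}K_2P_2\,\I(X_3,\dots,X_{d'})\\
&+\frac{1-p^{-s}}{1-X_3}(K_3P_3+K_2P_{23})\,\I(X_4,\dots,X_{d'}),
\end{align*}
where terms whose series $P$ vanish are omitted.
\end{theo}

\begin{remark}\label{compare}
Let $\fL_i$ be the scheme of pairs $(U,\langle v\rangle)$ with $\dim U=i$ and $M(U)v=0$. By Lemma \ref{corank}, $\nu(e,0)=|\fL_2(\Z/p^e)|$ and $\nu(0,f)=|\fL_3(\Z/p^f)|$. The last term vanishes if $\fL_3$ is empty, and the first line is Voll's formula \cite{V05}. If $\fL_2$ is smooth of pure dimension $d_2$, then $P_2=|\fL_2(\F_p)|T_2/(1-p^{d_2}T_2)$. This gives a term of the form stated in \cite{P08}, but with $\fL_2$ in place of a union of components of the Fano variety of lines. The change is necessary: Section \ref{examples} gives groups for which the formula of \cite{P08} fails.
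\end{remark}

The last theorem makes no assumption on $G$. For a subspace $E\le V\otimes\Q$ let
$$W(E)=\{y\in W\otimes\Q:M(y)\in\Lambda^2E\},\qquad w(E)=\dim W(E).$$
If $E$ is the annihilator of $H/Z(G)$, then $\dim E=h(G/H)$ and $w(E)=d'-h([H,G])$. Put
$$\beta_G=\max\Big\{n,\ \frac{a(n+w(E)-a)+1}{\dim E+a}\quad(E\le V\otimes\Q,\ 1\le a\le w(E))\Big\}.$$
This is essentially the bound of \cite{P07}, applied to the quotients of $G$.

\begin{theo}\label{growth}
Every class two $\T$-group satisfies $\beta_G\le\alpha_G^\ns\le\max\{\beta_G,4d\}$. In particular $\alpha_G^\ns=\beta_G$ if $\beta_G\ge 4d$ or $\alpha_G^\ns>4d$. Furthermore:
\begin{enumerate}
\item[(i)] if $d'-w(E)>2(d-\dim E)$ for every proper subspace $E$, then $\alpha_G^\ns=\beta_G$;
\item[(ii)] if $w(E)<2\dim E$ for every $E\neq0$, then $\alpha_G^\ns=\beta_G=n$.
\end{enumerate}
Case (ii) includes all groups in Theorem \ref{smooth}.
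\end{theo}

Neither a description of the varieties nor the equality $\alpha_G^\ns=\beta_G$ extends to all groups. In Section \ref{examples} we note that every projective variety occurs for some group, and we construct a group with $\alpha_G^\ns>\beta_G$. We do not determine $\alpha_G^\ns$ for all groups in the range $\beta_G<4d$, and we do not claim that the constant $4$ is optimal.

\subsection{Layout of the paper}

Corollaries \ref{abscissa} and \ref{fe} are deduced from the main theorem in Sections \ref{sec:abs} and \ref{sec:fe}. Section \ref{sec:lat} rewrites the zeta function as a sum over pairs of finite abelian groups. Sections \ref{sec:flag} to \ref{sec:igusa} prove Theorem \ref{main}. Theorem \ref{smooth} is proved in Section \ref{sec:smooth} and Theorem \ref{growth} in Section \ref{sec:growth}. Section \ref{examples} contains the examples.

\section{Abscissae of convergence}\label{sec:abs}

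By \cite[Sections 3 and 4]{dSG}, each Euler factor of $\zeta_G^\ns(s)$ has abscissa of convergence strictly smaller than $\alpha_G^\ns$. We may therefore discard finitely many primes, both here and in Section \ref{sec:growth}.

\begin{proof}[Proof of Corollary \ref{abscissa}]
Let $\alpha$ be the stated maximum, and write $X_{a,b}=p^{\psi(a,b)}$ at $s=\alpha$. Then $\psi(a,d)\le-1$ for $a\ge1$, and $\psi(0,b)=-b(\alpha-d+b)\le-b^2$.

We claim that $\psi(a,b)<-1$ when $a\ge1$ and $0<b<d$. Since $d'\le\binom d2$ and $\alpha\ge n\ge d$, we have $\psi(1,b)\le-1-\binom{b+1}2$. For $a\ge2$ the function $\psi(a,b)$ is convex in $b$, and $\psi(a,0)\le-a^2$. This proves the claim.

The numbers $|\fZ_c(\F_p)|p^{-\delta_c}$ are bounded, and $\gb kJ=1+O(p^{-1})$. Each $\Phi_c$ with $l\ge1$ contains a factor $X_{a,b}$ covered by the claim. Hence there is $\varepsilon>0$ such that, for $\Re s\ge\alpha-\varepsilon$,
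$$\sum_c|\fZ_c(\F_p)|\Phi_c=1+X_{0,1}+\sum_{a=1}^{d'}X_{a,d}+O(p^{-1-\varepsilon}).$$
It follows that
$$\zeta_G^\ns(s)=H(s)\prod_{j=d-1}^{n-1}\zeta(s-j)\prod_{a=1}^{d'}\zeta\big((d+a)s-a(n+d'-a)\big),$$
with $H$ holomorphic on a half-plane extending to the left of $\alpha$, and $H(\alpha)\ne0$. So $\alpha$ is the abscissa and is a pole of order $k$. It is the only pole on the line $\Re s=\alpha$. The asymptotic formula follows from the Tauberian theorem, as in \cite{dSG}.
\end{proof}

\section{The functional equation}\label{sec:fe}

As in \cite{V05}, inverting $p$ includes inverting the Frobenius eigenvalues. By Poincar\'e duality it sends $|\fZ_c(\F_p)|$ to $p^{-\delta_c}|\fZ_c(\F_p)|$. It multiplies $\I(x_1,\dots,x_k)$ by $(-1)^kp^{\binom k2}x_k$; see \cite[Section 2.1]{CSV}. So $|\fZ_c(\F_p)|\Phi_c$ is multiplied by
$$(-1)^{d+d'}p^{\delta_c+\sum\binom k2}\,X_{d',d}\prod_{u=0}^lX_{a_u,b_{u+1}}\prod_{u=1}^lX_{a_u,b_u}^{-1},$$
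where the sum runs over the lengths $k$ of the Igusa factors in $\Phi_c$. The two products combine to $p^{r_c-ds}$. Also $\delta_c+r_c+\sum\binom k2=\binom d2+\binom{d'}2$ and $X_{d',d}=p^{nd'-(d+d')s}$. Each $\zeta_p(s-j)$ contributes a further factor $-p^{j-s}$, and Corollary \ref{fe} follows.

\section{Lattices and finite subgroups}\label{sec:lat}

From now on $p$ is large enough that $M$ is injective modulo $p$ and the $M(y)$ have no common kernel modulo $p$.

Let $A$ be a finite abelian $p$-group of type $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$, and write $A[p^t]$ for its $p^t$-torsion. The \emph{layers} of $A$ are the spaces $p^{t-1}A[p^t]\cong A[p^t]/A[p^{t-1}]$, of dimensions $\lambda'_t=\#\{i:\lambda_i\ge t\}$. By Birkhoff's formula \cite[Lemma 1.4.1]{But}, a group with layer dimensions $w_t$ has
\begin{equation}\label{birk}
\prod_{t\ge1}p^{\lambda'_t(w_t-\lambda'_t)}\gb{w_t-\lambda'_{t+1}}{\lambda'_t-\lambda'_{t+1}}
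\end{equation}
subgroups of type $\lambda$. In particular, the number of such subgroups in $\D^k$ is
\begin{equation}\label{count}
\gb k{J(\lambda)}p^{\sum_t\lambda'_t(k-\lambda'_t)},\qquad\text{where } J(\lambda)=\{i:\lambda_i>\lambda_{i+1}\}.
\end{equation}
These subgroups form one orbit under $\GL_k(\Z_p)$.

For $A\le W\otimes\D$, let $M\{A\}\le V\otimes\D$ be generated by the columns of all $M(y)$ with $y\in A$.

\begin{lemma}\label{decomp}
With $A\le W\otimes\D$ and $B\le V\otimes\D$ running over finite subgroups,
\begin{align*}
\zeta_{G,p}^\ns(s)&=\zeta_{\Z^n,p}(s)\sum_A|A|^{n-s}|M\{A\}|^{-s}\\
&=\prod_{j=d}^{n-1}\zeta_p(s-j)\sum_{M\{A\}\le B}|A|^{n-s}|B|^{-s}.
\end{align*}
\end{lemma}

\begin{proof}
For $\Lambda\le G_0$ of $p$-power index define $X(\Lambda)$ by $X(\Lambda)/\Lambda=Z(G/\Lambda)$. By \cite[Lemma 6.1]{GSS},
$$\zeta_{G,p}^\ns(s)=\zeta_{\Z^n,p}(s)\sum_\Lambda|G_0:\Lambda|^{n-s}|G:X(\Lambda)|^{-s}.$$
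The $\Lambda$ correspond bijectively to the groups $A=\Hom(G_0/\Lambda,\D)$, and $X(\Lambda)/Z(G)$ is the annihilator of $M\{A\}$. This gives the first equality. For the second, $(V\otimes\D)/M\{A\}\cong\D^d$, so
$$\sum_{B\ge M\{A\}}|B|^{-s}=|M\{A\}|^{-s}\zeta_{\Z^d,p}(s).\qedhere$$
\end{proof}

\section{Flag varieties and transversality}\label{sec:flag}

On $\flag_c$ consider the quotient of the bundle $\Hom(U_l,\Lambda^2V)$ by the subbundle of maps sending each $U_u$ into $\Lambda^2E_u$. It has rank $r_c$, and $\fZ_c$ is the zero scheme of the section induced by $M$. So $G$ is transverse exactly when, for every $c$, the $r_c$ local equations of $\fZ_c$ have independent differentials at all its points over $\overline\Q$. Since $\fZ_c$ is projective over $\Z$, the same then holds over $\overline\F_p$ for almost all $p$.

We can now prove the last assertion of Theorem \ref{main}. The affine space $\mathcal H=\Hom(\Q^{d'},\Lambda^2\Q^d)$ maps onto every fibre of our bundle. Hence the pairs $(M,x)\in\mathcal H\times\flag_c$ with $x\in\fZ_c$ form a vector bundle over $\flag_c$. This is a smooth variety of dimension $\dim\mathcal H+\delta_c$. By generic smoothness \cite[III.10.7]{Har}, its fibres over a dense open subset of $\mathcal H$ are empty or smooth of pure dimension $\delta_c$. Intersect these finitely many open sets with the open set where $M$ is injective and has no common kernel. The latter is non-empty by the assumption on $(d,d')$, so the intersection is dense.

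\section{Solution sets of the congruences}\label{sec:cong}

Let $G$ be transverse and $p$ large. For partitions $\lambda=(\lambda_1,\dots,\lambda_{d'})$ and $\mu=(\mu_1,\dots,\mu_d)$, with zero parts allowed, let $N(\lambda,\mu)$ be the number of pairs $(A,B)$ of these types with $M\{A\}\le B$. Put
$$b(i)=\#\{k:\mu_k\ge\lambda_i\},$$
a non-decreasing function of $i$. If $b(1)>0$ and $b(d')=d$, there is a unique staircase $c=c(\lambda,\mu)$ with $b(i)=b_u$ for $a_{u-1}<i\le a_u$ and $1\le u\le l+1$.

\begin{prop}\label{N}
If $b(1)=0$ or $b(d')<d$, then $N(\lambda,\mu)=0$. Otherwise, with $c=c(\lambda,\mu)$,
$$N(\lambda,\mu)=|\fZ_c(\F_p)|\,p^{-\delta_c}\,
\frac{\gb{d'}{J(\lambda)}\gb d{J(\mu)}}{\gb{d'}{\{a_1,\dots,a_l\}}\gb d{\{b_1,\dots,b_l\}}}\;p^{\sum_t\delta(\lambda'_t,\mu'_t)}.$$
\end{prop}

\begin{proof}
Choose bases $(y_i)$ of $W\otimes\Z_p$ and $(z_k)$ of $V\otimes\Z_p$ at random, using Haar measure on $\GL_{d'}(\Z_p)\times\GL_d(\Z_p)$. Then $A=\langle p^{-\lambda_i}y_i\rangle$ and $B=\langle p^{-\mu_k}z_k\rangle$ are independent and uniformly distributed among the subgroups of their types. Write
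$$M(y_i)=\sum_{j<k}f_{ijk}\,z_j\wedge z_k.$$
The coefficient $f_{ijk}$ occurs in rows $j$ and $k$ of $M(y_i)$, and $\mu_k\le\mu_j$. Therefore $M\{A\}\le B$ if and only if
\begin{equation}\label{cong}
f_{ijk}\equiv0\bmod p^{\lambda_i-\mu_k}\qquad\text{for all }(i,j,k)\in\mathcal R,
\end{equation}
where $\mathcal R=\{(i,j,k):j<k,\ k>b(i)\}$ is the set of triples with $\lambda_i>\mu_k$.

If $b(1)=0$, then \eqref{cong} forces $M(y_1)\equiv0\bmod p$. If $b(d')<d$, it forces a common kernel modulo $p$. Both are impossible.

In the remaining case $|\mathcal R|=r_c$. The functions $f_{ijk}$ indexed by $\mathcal R$ are the pull-backs of the equations of $\fZ_c$ under the smooth map $\GL_{d'}\times\GL_d\to\flag_c$. They all vanish modulo $p$ with probability $|\fZ_c(\F_p)|/|\flag_c(\F_p)|$. On each residue class where they do so, their differentials are independent modulo $p$. By Hensel's lemma they are then independent and uniformly distributed in $p\Z_p$. Hence \eqref{cong} has probability
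$$\frac{|\fZ_c(\F_p)|}{|\flag_c(\F_p)|}\;p^{\,r_c-\sum_{\mathcal R}(\lambda_i-\mu_k)}.$$
Now $|\flag_c(\F_p)|=p^{\dim\flag_c}\gb{d'}{\{a_1,\dots,a_l\}}\gb d{\{b_1,\dots,b_l\}}$, and
$$\sum_{\mathcal R}(\lambda_i-\mu_k)=\sum_t\#\{(i,j,k):j<k,\ \mu_k<t\le\lambda_i\}=\sum_t\lambda'_t\Big(\tbinom d2-\tbinom{\mu'_t}2\Big).$$
Multiplying the probability by the numbers \eqref{count} of groups $A$ and $B$ gives the result.
\end{proof}

\section{Igusa factors}\label{sec:igusa}

Fix a staircase $c$, and consider the lattice path
$$(0,0)\to(0,b_1)\to(a_1,b_1)\to(a_1,b_2)\to\dots\to(a_l,d)\to(d',d).$$
It consists of $2l+2$ straight \emph{runs} and visits $d+d'$ vertices after $(0,0)$. Call $(a_1,b_1),\dots,(a_l,b_l)$ its \emph{corners}.

Arrange the parts of $\lambda$ and $\mu$ in one non-increasing list, placing parts of $\mu$ before equal parts of $\lambda$. Then $c(\lambda,\mu)=c$ if and only if the list follows the path, with a part of $\mu$ for each step in the second coordinate and a part of $\lambda$ for each step in the first. To the vertex $\gamma$ reached after $q$ steps, attach the difference $m_\gamma$ between the $q$-th and the next entry of the list. The entry after the last is taken to be $0$.

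This is a bijection from the pairs with $c(\lambda,\mu)=c$ to the tuples $(m_\gamma)$ of non-negative integers that are positive at the corners. Moreover $(\lambda'_t,\mu'_t)=\gamma$ for exactly $m_\gamma$ values of $t$, so
$$p^{\sum_t\delta(\lambda'_t,\mu'_t)}\,p^{(n-s)|\lambda|-s|\mu|}=\prod_\gamma X_\gamma^{m_\gamma}.$$

The set $J(\lambda)$ contains $a_1,\dots,a_l$. It contains an $a$ with $a_u<a<a_{u+1}$ exactly when $m_{(a,b_{u+1})}>0$. Likewise $J(\mu)$ contains $b_1,\dots,b_l$, and contains a $b$ with $b_u<b<b_{u+1}$ exactly when $m_{(a_u,b)}>0$. The quotient of multinomials in Proposition \ref{N} is therefore a product over the runs. A run of length $k$ contributes $\gb kJ$, where $J$ is the set of positions along it at which $m_\gamma>0$. Note that $\gb kJ$ does not depend on whether $k\in J$.

Summing over the $m_\gamma$ along one run gives the Igusa factor in the variables of that run. If the run ends at a corner $\gamma$, the condition $m_\gamma\ge1$ gives an extra factor $X_\gamma$. Hence
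$$\sum_{c(\lambda,\mu)=c}N(\lambda,\mu)p^{(n-s)|\lambda|-s|\mu|}=|\fZ_c(\F_p)|\Phi_c.$$
Together with Lemma \ref{decomp}, this completes the proof of Theorem \ref{main}.

\section{Smooth Pfaffian hypersurfaces}\label{sec:smooth}

Let $G$ be as in Theorem \ref{smooth}. We use the notation $W(E)$ and $w(E)$ over any field.

\begin{lemma}\label{corank}
Over $\overline\Q$, and over $\overline\F_p$ for almost all $p$, every non-zero $y$ has $\operatorname{rank}M(y)\ge d-2$. Subspaces $E$ of codimension $0,1,2$ have $w(E)\le6,3,1$ respectively, and all others have $w(E)=0$.
\end{lemma}

\begin{proof}
The smoothness hypothesis persists modulo almost all $p$. The partial derivatives of the Pfaffian are linear combinations of sub-Pfaffians of size $d-2$, so they vanish if the rank is at most $d-4$. This gives the first and the last statement. If $E$ has codimension $0,1,2$, the elements of rank at most $d-4$ form a closed cone in $\Lambda^2E$ of codimension $6,3,1$ respectively. The space $M(W(E))$ meets this cone only in $0$.
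\end{proof}

Thus, modulo $p$, two independent matrices $M(y)$ have a common kernel of dimension at most one, and four have none. The lemma also shows that $G$ satisfies condition (ii) of Theorem \ref{growth}.

\begin{proof}[Proof of Theorem \ref{smooth}]
Let $A=\langle p^{-\lambda_i}y_i\rangle$ be random of type $\lambda$, as in Section \ref{sec:cong}. Put $m_i=\lambda_i-\lambda_{i+1}$, with $\lambda_{d'+1}=0$. By duality $|M\{A\}|=p^{d\lambda_1}/|Q|$, where
$$Q=\{v\in V^*/p^{\lambda_1}V^*:M(y_i)v\equiv0\bmod p^{\lambda_i}\text{ for all }i\}.$$
By Lemma \ref{decomp} and \eqref{count},
\begin{equation}\label{expect}
\frac{\zeta_{G,p}^\ns(s)}{\zeta_{\Z^n,p}(s)}=\sum_\lambda\gb{d'}{J(\lambda)}\prod_iX_i^{m_i}\;\mathbb E\big(|Q|^s\big).
\end{equation}

Let $\pi$ be the valuation of $\Pf\,M(y_1)$. By Lemma \ref{corank} the elementary divisors of $M(y_1)$ are $1,\dots,1,p^\pi,p^\pi$. Only $y_1$ imposes a condition on $Q[p^{m_1}]$, so this group has order $p^{2\min(m_1,\pi)}$.

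For $1\le k\le\lambda_2$, the layer of $Q$ with index $m_1+k$ consists of the reductions modulo $p$ of the solutions of
$$M(y_1)v\equiv0\bmod p^{m_1+k},\qquad M(y_i)v\equiv0\bmod p^{k_i}\quad(i\ge2),$$
where $k_i=\max(0,k-\lambda_2+\lambda_i)$. Since $k_2=k\ge1$, this layer has dimension at most one. Let $\Omega_k$ be the event that it is non-zero. These events decrease with $k$, and they imply $\pi>m_1$. Therefore
\begin{equation}\label{split}
|Q|^s=1+(1-p^{-2s})\sum_{e=1}^{m_1}\mathbf 1_{\pi\ge e}\,p^{2es}+(1-p^{-s})\sum_{k=1}^{\lambda_2}\mathbf 1_{\Omega_k}\,p^{(2m_1+k)s}.
\end{equation}
We substitute the three parts into \eqref{expect}. The first gives $\I(X_1,\dots,X_{d'})$.

For the second, smoothness of $\fP$ shows that $\pi\ge e$ has probability $|\fP(\F_p)|p^{2-d'-e}/\gb{d'}1$. Note that $X_1p^{2s-1}=Y$. Summing over $m_1\ge e\ge1$ and over $m_2,\dots,m_{d'}$ gives the second term of the theorem.

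For the third, $\Omega_k$ is impossible unless $k_i=0$ for $i\ge4$. In that case write $f=k_3$ (or $f=0$ if $d'=2$) and $e=k-f$. Then either
$$f=0,\ 1\le e\le m_2\qquad\text{or}\qquad e=m_2,\ 1\le f\le m_3.$$
If $\pi\ge m_1+k$, the kernel of $M(y_1)$ modulo $p^{m_1+k}$ maps onto its kernel modulo $p^k$. So $\Omega_k$ holds if and only if $\pi\ge m_1+k$ and the group
$$C=\langle p^{-k}y_1,\,p^{-k}y_2,\,p^{-f}y_3\rangle$$
is degenerate. Degeneracy depends only on the basis modulo $p^k$, and it implies $\pi\ge k$. Given the basis modulo $p^k$, smoothness of $\fP$ makes the conditional probability of $\pi\ge m_1+k$ equal to $p^{-m_1}$. By \eqref{count},
$$\operatorname{Prob}(\Omega_k)=p^{-m_1}\,\nu(e,f)\,\gb{d'}{J'}^{-1}p^{-2(d'-2)e-3(d'-3)f},$$
where $J'\subset\{2,3\}$ contains $2$ if $e>0$ and contains $3$ if $f>0$. The corresponding term of \eqref{expect} is
$$(1-p^{-s})\,\frac{\gb{d'}{J(\lambda)}}{\gb{d'}{J'}}\;Y^{m_1}\,\nu(e,f)T_2^eT_3^f\;X_2^{m_2-e}X_3^{m_3-f}\prod_{i\ge4}X_i^{m_i}.$$
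Here $J'\subset J(\lambda)$, so the quotient of multinomials factorises. The sum over $m_1$ gives $K_2$ if $e>0$. It gives $K_3$ if $e=0$, since then $m_2=0$. If $f=0$, the sum over $m_2\ge e$ and the later $m_i$ gives $\I(X_3,\dots,X_{d'})/(1-X_2)$. If $f>0$, then $m_2=e$, and the sum over $m_3\ge f$ and the later $m_i$ gives $\I(X_4,\dots,X_{d'})/(1-X_3)$. Summing over $e$ and $f$ gives the last two terms of the theorem.
\end{proof}

\section{Growth in arbitrary groups}\label{sec:growth}

We prove Theorem \ref{growth}. Clearly $\alpha_G^\ns\ge n$. Let $E$ be a rational subspace and $1\le a\le w(E)$. In Lemma \ref{decomp} take $B$ to be the reduction of $E$ modulo $p$, and $A$ any $a$-dimensional subspace of the reduction of $W(E)$. These pairs contribute at least $p^{a(n+w(E)-a)-(a+\dim E)s}$ to the local factor. As $\sum_p p^{-1}$ diverges, $\alpha_G^\ns\ge\beta_G$.

\subsection{Slopes}

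For the upper bound we use the Harder--Narasimhan construction. We have $W(E\cap E')=W(E)\cap W(E')$ and $W(E+E')\supset W(E)+W(E')$. Hence
\begin{equation}\label{super}
w(E+E')+w(E\cap E')\ge w(E)+w(E').
\end{equation}
Working over $\overline\Q$, put $F_0=0$. Among the subspaces $F\supsetneq F_{k-1}$ consider those which maximise the \emph{slope}
$$\frac{w(F)-w(F_{k-1})}{\dim F-\dim F_{k-1}}.$$
By \eqref{super} they are closed under sums. Let $F_k$ be the largest. It is unique, so it is defined over $\Q$, and the slopes decrease with $k$.

Refine the resulting filtration to a complete flag $V_1\subset\dots\subset V_d=V$ of primitive sublattices. For $\dim F_{k-1}<i\le\dim F_k$ let $\rho_i$ be the slope of the $k$-th step. Thus $d>\rho_1\ge\dots\ge\rho_d\ge0$.

For a finite group $B\le V\otimes\D$ put
$$W(B)=\{y\in W\otimes\D:M(y)V^*\subset B\},\qquad \ell_i(B)=\log_p\frac{|B\cap(V_i\otimes\D)|}{|B\cap(V_{i-1}\otimes\D)|}.$$

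\begin{lemma}\label{HN}
For almost all $p$ and all finite $B$, we have $\log_p|W(B)|\le\sum_i\rho_i\ell_i(B)$.
\end{lemma}

\begin{proof}
Identify $F_k$ and $W_k=W(F_k)$ with the primitive sublattices that they define. Then $M$ induces bilinear maps $M_k:W_k/W_{k-1}\times V^*\to F_k/F_{k-1}$. Let $\rho$ be the slope of the $k$-th step. Over $\overline\Q$, subspaces with $M_k(U)V^*\subset E$ satisfy $\dim U\le\rho\dim E$, by the choice of $F_k$. The pairs violating this inequality form a projective scheme over $\Z$ with empty generic fibre. So the inequality also holds modulo almost all $p$.

Let $A_k$ and $B_k$ be the graded pieces of $W(B)$ and $B$ for the filtrations $W_k\otimes\D$ and $F_k\otimes\D$. Then $M_k(A_k)V^*\subset B_k$. The same inclusion holds between the $t$-th layers of $A_k$ and $B_k$, which are subspaces modulo $p$. Summing over $t$ gives $\log_p|A_k|\le\rho\log_p|B_k|$. Now sum over $k$.
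\end{proof}

For $S\subset\{1,\dots,d\}$ put $\rho(S)=\sum_{i\in S}\rho_i$ and $q(S)=\sum_{i\in S}i-\binom{|S|+1}2$. Exactly $p^{q(S)}$ subspaces of $\F_p^d$ have $S$ as their set of jumps relative to a given complete flag, and $q(S)\le|S|(d-|S|)$. For real $s>n$ and an integer $a\ge0$ define
$$\Psi(a,S)=a(\rho(S)-a+n-s)+q(S)-s|S|.$$

\begin{prop}\label{upper}
If $s>n$ and $\Psi(a,S)<-1$ for all $(a,S)\ne(0,\varnothing)$, then $\alpha_G^\ns\le s$.
\end{prop}

\begin{proof}
Let $B$ have exponent $p^\tau$, and put $B_t=B[p^t]$. Then $B_t/B_{t-1}$ is a subspace of the $p$-torsion of $(V\otimes\D)/B_{t-1}$. This is a $d$-dimensional space, with a complete flag induced by the $V_i\otimes\D$. Let $S_t$ be the set of jumps of $B_t/B_{t-1}$; it is non-empty for $t\le\tau$. At most $p^{\sum_tq(S_t)}$ groups $B$ give a prescribed sequence $(S_t)$.

By the modular law, $\ell_i(B_t)-\ell_i(B_{t-1})$ is $1$ for $i\in S_t$ and $0$ otherwise. The group $W(B)$ has exponent at most $p^\tau$; let $w_t$ be its layer dimensions. Since $W(B)[p^t]\le W(B_t)$, Lemma \ref{HN} gives
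$$w_1+\dots+w_t\le\rho(S_1)+\dots+\rho(S_t)\qquad(1\le t\le\tau).$$
For any $a_1\ge\dots\ge a_\tau\ge0$, partial summation now yields $\sum a_tw_t\le\sum a_t\rho(S_t)$. Each Gaussian binomial at $p^{-1}$ is less than $4$. So by \eqref{birk}, $W(B)$ has at most $4^\tau p^{\sum a_t(\rho(S_t)-a_t)}$ subgroups $A$ with layer dimensions $a_t$. Hence, for large $p$,
$$\sum_{M\{A\}\le B}|A|^{n-s}|B|^{-s}\le\sum_{\tau\ge0}\Big(4\sum_{a=0}^{d'}\sum_{S\ne\varnothing}p^{\Psi(a,S)}\Big)^\tau=1+O(p^{-1-\varepsilon})$$
for some $\varepsilon>0$. The proposition follows from Lemma \ref{decomp}.
\end{proof}

Part (ii) of the theorem follows from the same count. There $\rho_1<2$. The $t$-th layer of $W(B)$ lies in $W(p^{t-1}B_t)$, so Lemma \ref{HN} gives $w_t\le2|S_t|-1$. We may thus replace $\rho(S)$ by $2b-1$, where $b=|S|\ge1$. For every $s>n$ the exponent is then at most
$$b(b-1)+b(d-b)-sb=-b(s-d+1)<-1.$$

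\subsection{Maximising the exponent}

Let $s>\beta_G$, and suppose that either (i) holds or $s>4d$. It remains to verify the hypothesis of Proposition \ref{upper}. Note that (i) gives $\rho_d>2$.

Write $[b]=\{1,\dots,b\}$. We first show that
\begin{equation}\label{initial}
\Psi(a,[b])<-1\qquad(a\ge1,\ 0\le b\le d).
\end{equation}
If $b=\dim F_k$, then $\rho([b])=w(F_k)$ and $q([b])=0$. So \eqref{initial} follows from $s>\beta_G$ when $a\le w(F_k)$, and from $s>n$ when $a>w(F_k)$. Between these values of $b$ the left side is affine in $b$, which proves \eqref{initial}.

Suppose that the maximum of $\Psi$ over $(a,S)\ne(0,\varnothing)$ is at least $-1$. Choose a maximiser $(a,S)$ with $b=|S|$ as large as possible. We have $a\ge1$, because $\Psi(0,S)\le-b(s-d+b)<-1$ for $b\ge1$. By \eqref{initial}, $S$ is not an initial segment. So there is $j$ with $j\notin S$ and $j+1\in S$.

Next we exclude $(a,S)=(1,\{i\})$. Here $\Psi=\rho_i+i-2+n-2s$, which is less than $-1$ if $s>4d$. In case (i), let $k\ge i$ be the largest index with $\rho_k=\rho_i$. Applying \eqref{initial} to $(k,[k])$ gives $n-2s<k-k\rho_i-1/k$. The denominator of $\rho_i$ is at most $k$, so $\rho_i-2\ge1/k$. Hence
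$$\Psi(1,\{i\})<-(k-1)(\rho_i-2)-1/k\le-1.$$

Thus $(a-1,S\setminus\{j+1\})\ne(0,\varnothing)$. Direct calculation gives
\begin{multline*}
\Psi(a+1,S\cup\{j\})+\Psi(a-1,S\setminus\{j+1\})-2\Psi(a,S)\\
=a(\rho_j-\rho_{j+1})+\rho_j+\rho_{j+1}-4.
\end{multline*}
The left side is negative by the choice of $(a,S)$. Therefore $\rho_{j+1}<2$, which is a contradiction in case (i).

Finally let $s>4d$. From $\Psi(a,S)\ge\Psi(a,S\setminus\{j+1\})$ we get
$$s\le a\rho_{j+1}+j+1-b<2a+d-b.$$
From $\Psi(a,S)\ge\Psi(a-1,S)$ we get $a-1\le\rho(S)-a+n-s$. Since $\rho(S)\le\rho([b])$, inequality \eqref{initial} gives $a(a-1)<sb-1$, and so $2a<1+2\sqrt{sb}$. Combining these bounds, $(\sqrt s-\sqrt b)^2<d+1$. As $b\le d-1$,
$$\sqrt s<\sqrt{d-1}+\sqrt{d+1}<2\sqrt d.$$
This contradiction completes the proof of Theorem \ref{growth}.

\section{Examples}\label{examples}

\subsection{Pfaffian cubic threefolds}

Take $n=d=6$ and $d'=5$, with $M$ general. Then $G$ is transverse, and $\fP$ is a smooth cubic threefold \cite{Bea}. The scheme $\fL_2$ is the incidence variety of the staircase $(2,5)$. Since $\delta(2,5)=1$, it is empty or a smooth curve. Also $\fL_3$ is empty, since $\delta(3,5)<0$.

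To see that $\fL_2$ is not empty, consider the maps $y\mapsto M(y)v\in v^\perp$. They form a map $\mathcal O^5\to\Omega(2)$ of rank five bundles on $\PP(V^*)=\PP^5$, and $\fL_2$ projects onto the locus where its rank is at most $3$. With $H$ the hyperplane class,
$$c(\Omega(2))=(1+H)^6/(1+2H)=1+4H+7H^2+6H^3+\cdots.$$
By the Thom--Porteous formula \cite[Theorem 14.4]{Ful}, this locus supports the class $c_2^2-c_1c_3=25H^4\ne0$. The curve is well known; see \cite{IM}.

Theorem \ref{smooth} now gives, for almost all $p$,
\begin{align*}
\frac{\zeta_{G,p}^\ns(s)}{\zeta_{\Z^6,p}(s)}={}&\I(X_1,\dots,X_5)+|\fP(\F_p)|\frac{p^{6-5s}(1-p^{-2s})}{(1-p^{10-7s})(1-p^{9-5s})}\I(X_2,\dots,X_5)\\
&+|\fL_2(\F_p)|\frac{p^{12-7s}(1-p^{-s})(1+p^{8-5s})}{(1-p^{18-8s})(1-p^{13-7s})(1-p^{9-5s})}\I(X_3,X_4,X_5),
\end{align*}
where $X_i=p^{i(11-i)-(6+i)s}$.

We compare this with the main theorem of \cite{P08}, correcting two evident misprints there: $d(d+m)$ should be $d'(d+m)$, and $I_0$ should be $1$. The first two terms agree. The Fano variety $F$ of lines on $\fP$ is a geometrically irreducible surface \cite{AK}. The third term of \cite{P08} therefore begins with $\epsilon\,|F(\F_p)|\,p^{12-7s}$, for a fixed $\epsilon\in\{0,1\}$. But $|F(\F_p)|\sim p^2$, whereas $|\fL_2(\F_p)|$ is $O(p)$ and is non-zero for infinitely many $p$. So that formula fails for both values of $\epsilon$. The reason is that the existence of a common kernel vector is not constant along a component of the Fano variety.

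\subsection{Arbitrary varieties}

Let $X$ be a non-empty projective variety over $\Q$. We use the Veronese embedding, as in \cite{Rei}. We may assume that $X\subset\PP^k$ is cut out by quadrics, and we regard these as linear forms on symmetric matrices of size $k+1$. Let $W$ be the lattice of integral symmetric matrices $C$ on which they vanish. Let $G$ be defined by the relation matrix $\left(\begin{smallmatrix}0&C\\-C&0\end{smallmatrix}\right)$.

For almost all $p$, the points of $\PP(W)(\F_p)$ where this matrix has rank two correspond to the points of $X(\F_p)$. Every $A\ne0$ has $|M\{A\}|\ge p^2$, so Lemma \ref{decomp} gives
$$a_{p^3}^\ns(G)=a_{p^3}^\ns(\Z^n)+p^n|X(\F_p)|.$$

\subsection{A group with $\alpha_G^\ns>\beta_G$}

Start with the free class two group on $x_1,\dots,x_7$. Adjoin generators $z_1,\dots,z_7$ such that the $[z_j,x_1]$ are new independent central elements, while the $z_j$ commute with each other and with $x_2,\dots,x_7$. Then $n=d=14$ and $d'=28$.

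Let $F\le V\otimes\Q$ be spanned by the duals of the $x_i$. Every $E\supset F$ has $w(E)=21+\dim(E/F)$, and every $E\subset F$ has $w(E)=\binom{\dim E}2\le3\dim E$. By \eqref{super}, all points $(\dim E,w(E))$ lie on or below the polygon with vertices $(0,0)$, $(7,21)$ and $(14,28)$. For fixed $a$, the ratio defining $\beta_G$ increases with $w(E)$ and is monotone along each edge, so only the vertices matter. The vertex $(14,28)$ gives $393/28$. The vertex $(7,21)$ gives the larger value $251/17$, at $a=10$. Thus $\beta_G=251/17<14.77$.

Modulo $p$ there are at least $p^{10}$ subspaces $B\supset F$ of dimension $9$. Each has $w(B)=23$, so $W(B)$ has at least $p^{132}$ subspaces $A$ of dimension $11$. These pairs contribute at least $p^{10+132+154-20s}$ to the sum in Lemma \ref{decomp}. Hence
$$\alpha_G^\ns\ge297/20=14.85>\beta_G.$$

\end{document}
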